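\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the functional limit theorems for renewal shot noise with increasing response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Iksanov found the functional limits of renewal shot noise
with an eventually nondecreasing, regularly varying response function.
They are fractional integrals of a Brownian motion, a stable L\'{e}vy
process or an inverse stable subordinator. We prove his theorem in full
by one pathwise argument. Up to a small error, the shot noise is an
integral of shifts of the counting process, and the passage to the
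limit is made by dominated convergence and Fatou's lemma. No smoothing
and no moment or tail estimates are needed. All that we use about the
limit of the counting process is that it starts at zero and never jumps
upwards.
\end{abstract}

\section{Introduction}

Consider a random walk $S_0=0$, $S_k=\xi_1+\ldots+\xi_k$, whose steps
are independent and distributed as a positive random variable $\xi$.
For $t\in\mr$, let $N(t)$ be the number of $k\geq 0$ with $S_k\leq t$.
Write $D$ for the space of c\`{a}dl\`{a}g functions from $[0,\infty)$
to $\mr$. The {\it renewal shot noise} with {\it response function}
$h\in D$ is
$$X(t):=\sum_{k\geq 0}h(t-S_k)1_{\{S_k\leq t\}},\qquad t\geq 0.$$

We use Skorohod's topologies $J_1$ and $M_1$ on $D$ \cite{Skor}. The
facts about them recalled here can be found in Chapters 11 and 12 of
\cite{Whitt}. Both are separable and metrizable, and their Borel sets
are generated by the coordinate maps. Locally uniform convergence
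implies $J_1$ convergence, which implies $M_1$ convergence. A {\it
parametric representation} of $x\in D$ on $[0,T]$ is a continuous map
$(z,r):[0,1]\to\mr\times[0,T]$ which runs, without turning back,
through the graph of $x$ from $(x(0),0)$ to $(x(T),T)$, each jump being
filled in by the segment from $x(u-)$ to $x(u)$. The relation
$x_n\to x$ in $M_1$ means that, for every continuity point $T>0$ of
$x$, the following equivalent conditions hold (Theorem 12.5.1 in
\cite{Whitt}).
\begin{itemize}
\item[(C1)] Some parametric representations of the $x_n$ on $[0,T]$
converge uniformly to a parametric representation of $x$.
\item[(C2)] $x_n\to x$ pointwise on a dense subset of $[0,T]$ which
contains $0$ and $T$, and
$$\lim_{\delta\downarrow 0}\,\limsup_{n\to\infty}\,
\sup_{\substack{0\leq u<v<w\leq T\\ w-u\leq\delta}}
{\rm dist}\big(x_n(v),[x_n(u),x_n(w)]\big)=0,$$
where $[\cdot,\cdot]$ is the segment joining two numbers, taken in
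either order.
\end{itemize}

Theorem \ref{main} below is due to Iksanov \cite[Theorem 1.1]{Iks}, who
deduces it from the classical limit theorems for $N$. He first replaces
$h$ by a smooth monotone function, and controls the error through
exponential moments of $N$. His proof then branches. The Brownian cases
use Potter's bounds and a fourth moment estimate. The stable case uses
tails of stable laws, a tightness criterion for $M_1$ and the special
parametric representations of \cite{PW}. The infinite mean case has an
argument of its own.

The closest later proof that we know is by Iksanov and Rashytov
\cite{IR}. It avoids the smoothing and allows general counting
processes, and it proceeds through covariances and tightness. However,
it needs a H\"{o}lder continuous Gaussian limit and a response of
locally bounded variation which, if bounded, is monotone everywhere.
The paper \cite{IKMS} treats nonincreasing responses in the infinite
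mean case and refers to \cite{Iks} for the nondecreasing ones.

We start from the same classical theorems as \cite{Iks} and treat all
cases together.

\begin{thm}\label{main}
Let $h\in D$ be eventually nondecreasing, with
$h(x)\sim x^\beta\ell^\ast(x)$ as $x\to\infty$, where $\beta\geq 0$ and
$\ell^\ast$ is slowly varying. Put $\mu:=\me\xi$. Suppose that one of
the following cases occurs, where $\ell$ is slowly varying, and define
$\lambda$, $b$ and $W$ accordingly.
\begin{itemize}
\item[\rm (A1)] $\sigma^2:={\rm Var}\,\xi\in(0,\infty)$. Here
$\lambda=1/\mu$, $b(t)=\sqrt{\sigma^2\mu^{-3}t}$, and $W$ is a standard
Brownian motion.
\item[\rm (A2)] $\sigma^2=\infty$ and
$\me\xi^21_{\{\xi\leq x\}}\sim\ell(x)$. Here $\lambda=1/\mu$,
$b(t)=\mu^{-3/2}c(t)$ for a positive continuous $c$ with
$t\ell(c(t))/c^2(t)\to 1$, and $W$ is a standard Brownian motion.
\item[\rm (A3)] $\mmp\{\xi>x\}\sim x^{-\alpha}\ell(x)$ with
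$1<\alpha<2$. Here $\lambda=1/\mu$, $b(t)=\mu^{-1-1/\alpha}c(t)$ for a
positive continuous $c$ with $t\ell(c(t))/c^\alpha(t)\to 1$, and $W$ is
the spectrally negative stable L\'{e}vy process with
$$\log\me e^{izW(1)}=-|z|^\alpha\Gamma(1-\alpha)
\big(\cos(\pi\alpha/2)+i\sin(\pi\alpha/2)\,{\rm sgn}\,z\big),
\qquad z\in\mr.$$
\item[\rm (A4)] $\mmp\{\xi>x\}\sim x^{-\alpha}\ell(x)$ with
$0<\alpha<1$. Here $\lambda=0$, $b(t)=1/\mmp\{\xi>t\}$, and
$W(u)=\inf\{s\geq 0:D_\alpha(s)>u\}$ for a subordinator $D_\alpha$ with
$-\log\me e^{-zD_\alpha(1)}=\Gamma(1-\alpha)z^\alpha$, $z\geq 0$.
\end{itemize}
Then, as $t\to\infty$,
\begin{equation}\label{goal}
X_t(u):=\frac{X(ut)-\lambda\int_0^{ut}h(y)\dd y}{b(t)h(t)}
\ \Rightarrow\ Y(u):=\int_{[0,\,u]}(u-y)^\beta\dd W(y)
\end{equation}
weakly in $D$. The topology is $J_1$ in cases {\rm (A1)}, {\rm (A2)}
and {\rm (A4)}, and $M_1$ in case {\rm (A3)}.
\end{thm}

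The proof rests on one observation. When the limit has no upward jumps,
$M_1$ convergence amounts to two properties (Lemma \ref{one}):
convergence near the continuity points of the limit, and the absence of
quick rises. Both survive integration over shifts, which deals with the
monotone part of $h$. The second also shows that a window of fixed
length contains few renewals, which deals with the rest of $h$.

Several ingredients come from earlier work. From \cite{Iks} we keep the
view of $X_t$ as a convolution, the use of Skorohod's representation
and of convergence near continuity points, and the bound on the initial
piece of $h$ by a number of recent renewals. Controlling the $M_1$
oscillation by increments of one sign is a technique developed by Amiri
and Dachian \cite{AD} for likelihood ratios. That moving averages with
nonnegative weights suit the $M_1$ topology goes back to Avram and
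Taqqu \cite{AT}; see also \cite{Tyran}, and \cite{PR} for L\'{e}vy
driven convolutions. We use no result of these papers.

Section \ref{lp} puts $Y$ in a convenient form, and Section \ref{pr}
proves the theorem. Section \ref{ext} records what the argument gives
for other counting processes. The one lemma that we need is proved in
the Appendix.

\section{The limit processes in Theorem \ref{main}}\label{lp}

From now on {\it every function in $D$ is set equal to $0$ on
$[-\infty,0)$}. Let
$$D^-:=\{x\in D:\ x(0)=0 \text{ and } x(u)\leq x(u-) \text{ for all } u>0\}.$$
In all four cases $W\in D^-$ a.s., and outside case (A3) $W$ is a.s.\
continuous.

As in \cite{Iks}, the integral in \eqref{goal} is understood through
integration by parts: $Y=W$ if $\beta=0$, and
$Y(u)=\beta\int_0^uW(u-y)y^{\beta-1}\dd y$ if $\beta>0$. For $s>0$ put
$$q(s):=s^{1/\beta}\quad\text{if }\beta>0,\qquad\qquad
q(s):=\begin{cases}0,&s<1,\\ \infty,&s\geq 1\end{cases}
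\quad\text{if }\beta=0.$$
Then, with the substitution $s=y^\beta$ when $\beta>0$, both formulas
become
\begin{equation}\label{Y}
Y(u)=\int_0^\infty W(u-q(s))\dd s.
\end{equation}
For each path $W\in D^-$ the following hold.
\begin{itemize}
\item[(P1)] If $Y$ is continuous at $u$, then $W$ is continuous at
$u-q(s)$ for almost all $s$.
\item[(P2)] $Y\in D^-$, and $Y$ is continuous if $W$ is continuous or
$\beta>0$.
\end{itemize}
For $\beta=0$ this is clear, since $Y=W$. For $\beta>0$ the map $q$ is
injective and $W$ has at most countably many jumps, so the conclusion
of (P1) holds for every $u$. Dominated convergence in \eqref{Y} then
shows that $Y$ is continuous, and $Y(0)=0$.

\section{Proof of Theorem \ref{main}}\label{pr}

The classical limit theorems for renewal counting processes state that,
in each of the cases (A1)--(A4),
\begin{equation}\label{flt}
W^{(t)}(u):=\frac{N(ut)-\lambda tu^+}{b(t)}\ \Rightarrow\ W(u),
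\qquad t\to\infty,
\end{equation}
in the $M_1$ topology, where $u^+:=\max(u,0)$. For (A1)--(A3) see
Theorem 1b in \cite{Bing} and Section 7.3 of \cite{Whitt}; for (A4) see
Corollary 3.4 in \cite{MS}. In every case $b(t)\to\infty$.

\medskip
\noindent{\sc Step 1: $X_t$ as an integral of shifts of $W^{(t)}$.}
Choose $a>0$ such that $h$ is positive and nondecreasing on
$[a,\infty)$. For $t\geq a$, $y\in\mr$ and $s>0$ put
$$f_t(y):=\frac{h(ty)}{h(t)}1_{\{ty\geq a\}},\qquad
q_t(s):=\inf\{y:f_t(y)\geq s\}\in(0,\infty].$$
Since $f_t$ is nonnegative, nondecreasing and right-continuous,
\begin{equation}\label{inv}
q_t(s)\leq y\iff s\leq f_t(y),\qquad\text{and so}\qquad
f_t(y)=\int_0^\infty 1_{\{q_t(s)\leq y\}}\dd s.
\end{equation}
Regular variation gives $f_t(y)\to y^\beta$ for $y>0$. If $s\neq 1$,
this limit is larger than $s$ for $y>q(s)$ and smaller than $s$ for
$0<y<q(s)$. Hence, by \eqref{inv},
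\begin{equation}\label{q}
\lim_{t\to\infty}q_t(s)=q(s),\qquad s\neq 1.
\end{equation}
By \eqref{inv} and Tonelli's theorem,
$$\sum_{k\geq 0}f_t(u-S_k/t)=\int_0^\infty N\big(t(u-q_t(s))\big)\dd s,
\qquad \int_0^uf_t(y)\dd y=\int_0^\infty(u-q_t(s))^+\dd s.$$
Subtract $\lambda t$ times the second identity from the first and
divide by $b(t)$. On the left we obtain the contribution of
$h1_{[a,\infty)}$ to $X_t(u)$. Thus
\begin{equation}\label{mix}
X_t(u)=\int_0^\infty W^{(t)}(u-q_t(s))\dd s+R_t(u),
\end{equation}
where $R_t(u)$ is the contribution of $h1_{[0,a)}$. The latter involves
only the $S_k$ in $(ut-a,ut]$. As $h(t)\geq h(a)$, we have, with
$C:=\sup_{[0,a]}|h|/h(a)$,
\begin{equation}\label{rest}
|R_t(u)|\leq C\,\frac{N(ut)-N(ut-a)+\lambda a}{b(t)}
\leq C\Big(W^{(t)}(u)-W^{(t)}(u-a/t)+\frac{2\lambda a}{b(t)}\Big).
\end{equation}

\medskip
\noindent{\sc Step 2: passage to the limit.}
Take any sequence $a\leq t_n\to\infty$, and abbreviate the index $t_n$
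to $n$. By \eqref{flt} and Skorohod's representation theorem, there are
copies of the $W^{(n)}$ and of $W$ such that $W^{(n)}\to W$ in $M_1$
a.s. The copy of $W^{(n)}$ determines a copy of $N$, and hence a copy
of $X_n$ which satisfies \eqref{mix} and \eqref{rest}. Fix an outcome
for which $W^{(n)}\to W$ and $W\in D^-$. By Lemma \ref{one}, the
functions $x_n=W^{(n)}$ are uniformly bounded on compact sets and, with
$x=W$,
\begin{itemize}
\item[(a)] $x_n(u_n)\to x(u)$ whenever $u_n\to u$ and $x$ is continuous
at $u$;
\item[(b)] $\limsup_n\big(x_n(v_n)-x_n(u_n)\big)\leq 0$ whenever
$u_n\leq v_n$ have a common limit $u$.
\end{itemize}
Here all times lie in $[-\infty,\infty)$. We show that (a) and (b) also
hold for $x_n=X_n$ and $x=Y$.

Let $u_n\leq v_n$ tend to $u$, and let $T>0$ exceed all the $v_n$.
Property (b) of $W^{(n)}$ and \eqref{rest} give $R_n(u_n)\to 0$ and
$R_n(v_n)\to 0$. At times not exceeding $T$, the integrands in
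\eqref{mix} are uniformly bounded. By \eqref{inv} they vanish for
$s>\sup_nf_n(T)$, and this supremum is finite because
$f_n(T)\to T^\beta$. So they have a common integrable majorant.

By \eqref{q}, the points $u_n-q_n(s)\leq v_n-q_n(s)$ tend to $u-q(s)$
for $s\neq 1$. If $Y$ is continuous at $u$, then (P1), property (a) of
$W^{(n)}$ and dominated convergence give
$$\lim_{n\to\infty}X_n(u_n)=\int_0^\infty W(u-q(s))\dd s=Y(u).$$
For any $u$, Fatou's lemma and property (b) of $W^{(n)}$ give
\begin{multline*}
\limsup_{n\to\infty}\big(X_n(v_n)-X_n(u_n)\big)\\
\leq\int_0^\infty\limsup_{n\to\infty}
\Big(W^{(n)}(v_n-q_n(s))-W^{(n)}(u_n-q_n(s))\Big)\dd s\leq 0.
\end{multline*}
By (P2) and Lemma \ref{one}, $X_n\to Y$ in $M_1$. In cases (A1), (A2)
and (A4) the function $Y$ is continuous, so the convergence is locally
uniform and holds in $J_1$. Almost sure convergence of the copies
implies \eqref{goal} along $(t_n)$, and this sequence was arbitrary.
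\qed

\begin{rem}
The proofs in \cite{Iks} and \cite{IR} replace $W^{(t)}$ by $W$ inside
the convolution and then study the resulting process. When $\beta=0$
and $W$ has jumps, $M_1$ convergence alone does not justify this
replacement. Let $x=-1_{[1,\infty)}$, and let $x_n$ be continuous,
equal to $0$ up to time $1-2/n$, equal to $-1$ from time $1-1/n$ on,
and linear in between. Then $x_n\to x$ in $M_1$, but
$n\int_{1-1/n}^1(x_n(y)-x(y))\dd y=-1$. In particular, Lemma 6.6 in the
arXiv version of \cite{Iks}, which serves this step, needs a further
hypothesis. The proof above makes no such replacement.
\end{rem}

\section{Extension to other counting processes}\label{ext}

The renewal structure entered only through \eqref{flt}, and the size of
$\lambda$ mattered only in the last term of \eqref{rest}. So let
$0\leq S_0\leq S_1\leq\ldots$ be any random sequence tending to
infinity, and suppose that \eqref{flt} holds with some $W\in D^-$ and
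some $\lambda=\lambda(t)\geq 0$ such that $\lambda(t)/b(t)\to 0$. The
same proof gives \eqref{goal} for every $h$ as in Theorem \ref{main}.
The convergence holds in $M_1$, and also in $J_1$ if $W$ is continuous
or $\beta>0$. For instance, the boundary case $\alpha=1$, on which
\cite{Iks} makes a conjecture, reduces to the response $h\equiv 1$. We
do not study that case here.

\section{Appendix}

\begin{lemma}\label{one}
Let $x_n\in D$ and $x\in D^-$. Then $x_n\to x$ in $M_1$ if and only if
properties {\rm (a)} and {\rm (b)} of Section \ref{pr} hold. In that
case the $x_n$ are uniformly bounded on compact sets, and the
convergence is locally uniform if $x$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $x_n\to x$ in $M_1$. For an arbitrarily large continuity
point $T$ of $x$, take representations $(z_n,r_n)\to(z,r)$ as in (C1).
Then $\sup_{[0,T]}|x_n|=\sup|z_n|$ is bounded in $n$. All our functions
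vanish at negative times, and $x$ is zero and continuous at every
$u\leq 0$. Also, (a) implies (b) at continuity points of $x$. It is
therefore enough to consider times $0\leq u_n\leq v_n\leq T$ tending to
$u$.

Choose parameters $s_n\leq s_n'$ at which $(z_n,r_n)$ equals
$(x_n(u_n),u_n)$ and $(x_n(v_n),v_n)$, respectively. Every subsequence
has a further one along which $s_n\to s$ and $s_n'\to s'\geq s$. Along
it $x_n(u_n)\to z(s)$ and $x_n(v_n)\to z(s')$, and $r(s)=r(s')=u$. At
time $u$ the curve $(z,r)$ runs from $x(u-)$ down to $x(u)$, so
$$x(u-)\geq z(s)\geq z(s')\geq x(u).$$
This proves both (a) and (b).

Conversely, assume (a) and (b). They hold along subsequences too, since
missing times can be set equal to $u$. We check (C2) at a continuity
point $T$ of $x$. Its first part follows from (a). For the second, note
that
$${\rm dist}\big(x_n(v),[x_n(u),x_n(w)]\big)\leq
\max\big\{0,\ x_n(v)-x_n(u),\ x_n(w)-x_n(v)\big\}.$$
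If the second part failed, there would thus be an $\varepsilon>0$ and,
along a subsequence, times $u_n\leq v_n$ in $[0,T]$ with $v_n-u_n\to 0$
and $x_n(v_n)-x_n(u_n)>\varepsilon$. By compactness we may assume that
these times converge, which contradicts (b).

Finally, let $x$ be continuous. If $|x_n(u_n)-x(u_n)|>\varepsilon$
along a subsequence with $u_n\in[0,T]$, we may again assume that $u_n$
converges, which contradicts (a).
\end{proof}

\end{document}
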